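# Negative K-groups of F-rational varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $K_{-n}$ and $K_{-n+1}$ of an $F$-rational variety of dimension $n\ge2$ over a perfect field are torsion groups. For these two groups this answers a question of Burke, Popa and Shen, who treated complex varieties with rational singularities which are projective or have isolated singularities. Neither hypothesis is needed here. The proof rests on an injectivity theorem for the part of slope $<1$ of rigid cohomology. It also shows that, over $\mathbf F_q$, the fiber over a rational point of a resolution of an $F$-rational variety has $1$ modulo $q$ rational points.

## Introduction

Let $X$ be a variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$. Its $K$-theory agrees with homotopy $K$-theory after inverting $p$, see [TT]. By the work of Cisinski and Déglise ([Ci], [CD]) we therefore have a decomposition into motivic cohomology groups
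$$K_{-i}(X)_{\mathbf Q}=\bigoplus_{j\ge0}H^{i+2j}_{\mathcal M}(X,\mathbf Q(j)).\tag{0.1}$$
Here $H^r_{\mathcal M}(X,\mathbf Q(j))=0$ for $r>n+j$, see (1.8). The groups $K_{-i}(X)$ vanish for $i>n$, even integrally [KST], and the two lowest remaining ones are
$$K_{-n}(X)_{\mathbf Q}=H^n_{\mathcal M}(X,\mathbf Q(0)),\qquad K_{-n+1}(X)_{\mathbf Q}=H^{n-1}_{\mathcal M}(X,\mathbf Q(0))\oplus H^{n+1}_{\mathcal M}(X,\mathbf Q(1)).\tag{0.2}$$

The variety $X$ is called *$F$-rational* if it is Cohen–Macaulay and $\omega_X$ has no coherent subsheaf stable under the trace of Frobenius other than $0$ and $\omega_X$, see [Sm2]. This is the usual counterpart of rational singularities in characteristic $p$. Write $H^i_{{\rm rig},c}(X)^{<1}$ for the part of slope $<1$ of the rigid cohomology with compact supports. The hypothesis of $F$-rationality will be used through the next assertion.

**Proposition 1.** *Let $U$ be an affine $F$-rational variety, and $\pi:V\to U$ a projective, surjective and generically finite morphism of varieties. Then*
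$$\pi^*:H^i_{{\rm rig},c}(U)^{<1}\to H^i_{{\rm rig},c}(V)^{<1}$$
*is injective for every $i$.*

Combining this with the decomposition theorem, we obtain our main result.

**Theorem 1.** *Let $X$ be an $F$-rational variety of dimension $n\ge2$ over a perfect field. Then $K_{-n}(X)$ and $K_{-n+1}(X)$ are torsion groups. More precisely:*

(a) *$H^i_{\mathcal M}(X,\mathbf Q(0))=0$ for $i>0$.*

(b) *$H^i_{\mathcal M}(X,\mathbf Q(1))$ is finite-dimensional for $i\ge3$, and vanishes for $i>n$.*

For $n=2$ the assertion on the $K$-groups follows from Weibel's computation for normal surfaces [We]. Over $\mathbf C$, Burke, Popa and Shen [BPS] conjectured that $K_{-n}$ and $K_{-n+1}$ are torsion for every variety with rational singularities. They proved this by mixed Hodge theory for projective varieties and for isolated singularities. At the end of their introduction they ask for versions of their results in positive characteristic. Theorem 1 gives such a version, with no properness assumption and no restriction on the singular locus. Their conjectures also concern the higher negative $K$-groups, which we do not determine, see Remark (2.4)(ii).

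Proposition 1 has the following consequence for rational points.

**Theorem 2.** *Let $f:X'\to X$ be a projective birational morphism of $F$-rational varieties over $\mathbf F_q$, for example a resolution of an $F$-rational variety. For every locally closed $T\subset X$ we have*
$$H^i_{{\rm rig},c}(T)^{<1}\xrightarrow{\ \sim\ }H^i_{{\rm rig},c}(f^{-1}(T))^{<1}.$$
*In particular, $\#f^{-1}(x)(\mathbf F_q)\equiv1\bmod q$ for every $x\in X(\mathbf F_q)$.*

Congruences of this kind are known for Witt-rational singularities, which were introduced by Blickle and Esnault [BE] and studied further by Chatzistamatiou and Rülling [CR]. Baudin [Ba] showed that $F$-rational singularities are $\mathbf Q_p$-rational, which concerns the slope $0$, and that they are Witt-rational if the variety is projective with isolated singularities. As far as we know, Theorem 2 is new for general $F$-rational varieties.

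Two points of the argument should be mentioned. The first is that positive slopes disappear on passing to the perfection, so that Proposition 1 needs an estimate. We show that a class $x$ in the kernel, viewed in Witt vector cohomology, satisfies
$$\mathsf F^rx\in{\rm Im}\,\mathsf V^{N}\quad\hbox{with}\quad N=\lfloor(p^r-1)/a\rfloor,\tag{0.3}$$
where $\mathsf F,\mathsf V$ are the Frobenius and the Verschiebung, and $a$ is independent of $r$. The exponential growth of $N$ forces $x$ to be torsion. The second point is that Theorem 1 involves cohomology without supports, and weights may drop under degeneration. This is handled in (1.6) and (1.7).

**Convention.** The base field $k$ is perfect of characteristic $p$, schemes are quasi-projective over $k$, and varieties are integral. We fix a prime $\ell\ne p$, and write $H^i(X)$, $H^i_c(X)$ for the $\mathbf Q_\ell$-cohomology of $X\otimes\bar k$. The weight filtration is denoted by $W$, and Witt vectors by $\mathbf W$. Direct images of $\ell$-adic complexes are derived. A *constituent* of a complex is a simple subquotient of one of its perverse cohomology objects.

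## 1. Preliminaries

**1.1. Specialization of $F$-rational varieties.** We regard the trace of Frobenius as an additive map $C:\omega\to\omega$ with $C(u^ps)=uC(s)$. Its image is a nonzero stable subsheaf. So $C$ is surjective on an $F$-rational variety. Smooth varieties are $F$-rational, $F$-rational varieties are normal, and $F$-rationality is preserved by étale pull-back and by algebraic extension of $k$.

Let $U$ be an affine Cohen–Macaulay variety, and $c\ne0$ a function such that $\{c\ne0\}$ is smooth. Then $U$ is $F$-rational if and only if
$$C(\omega_U)=\omega_U\quad\hbox{and}\quad\sum_{e=0}^rC^e(c\,\omega_U)=\omega_U\ \hbox{ for some }r.\tag{1.1.1}$$
The necessity holds because $\sum_{e\ge0}C^e(c\,\omega_U)$ is stable. Conversely, a nonzero stable subsheaf coincides with $\omega_U$ on $\{c\ne0\}$, so it contains $c^b\omega_U$ for some $b\ge1$. It then contains $C(c^{p\lceil b/p\rceil}\omega_U)=c^{\lceil b/p\rceil}\omega_U$. By iteration it contains $c\,\omega_U$, and hence $\omega_U$.

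Since $k$ is perfect, (1.1.1) can be expressed as the surjectivity of two morphisms of coherent sheaves, built from $c$ and the traces of relative Frobenius morphisms. In a flat Cohen–Macaulay family these traces commute with base change [Co]. Hence an $F$-rational variety over an algebraically closed field has a model over a finitely generated $\mathbf F_p$-subalgebra whose general closed fibers are $F$-rational varieties.

**1.2. Lemma.** *Let $\pi:V\to U$ be as in Proposition 1, with $n=\dim U\ge1$. Extend it to a morphism $g:\bar V\to\bar U$ of projective varieties, where $U=\{h\ne0\}$ for a section $h$ of an ample line bundle $L$ on $\bar U$. Let $I=hL^{-1}\subset\mathcal O_{\bar U}$. There are integers $a,m_0\ge1$ with the following property.*

*Let $m\ge m_0$ and $\xi\in H^i(\bar U,I^{m+a})$. Assume that $\xi$ vanishes in $H^i(Y,I^{m+a}\mathcal O_Y)$ for some variety $Y$ which is finite and surjective over $\bar V$. Then the image of $\xi$ in $H^i(\bar U,I^m)$ is zero.*

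This is a uniform form of the injectivity of local cohomology under finite covers, for which see [Sm1].

*Proof.* Identify $I^m$ with $L^{-m}$, so that the inclusion $I^{m+a}\subset I^m$ is multiplication by $h^a$.

Assume $i<n$. For $m$ large, duality and Serre vanishing identify the dual of $H^i(\bar U,L^{-m})$ with $H^0(\bar U,\mathcal H^{-i}(\omega^\bullet_{\bar U})\otimes L^m)$. The sheaf $\mathcal H^{-i}(\omega^\bullet_{\bar U})$ vanishes on the Cohen–Macaulay variety $U$, so it is killed by a power of $h$. This settles the case $i<n$.

For $i=n$, consider the finitely generated graded module
$$\Omega=\bigoplus_{m\ge0}H^0(\bar U,\omega_{\bar U}\otimes L^m)$$
over $\bigoplus_{m\ge0}H^0(\bar U,L^m)$. It has operators $C:\Omega_{pm}\to\Omega_m$. As $C$ is surjective over the affine variety $U$, the quotient of $\Omega$ by the submodule $\bigoplus_mC(\Omega_{pm})$ is killed by $h^c$ for some integer $c$. This integer does not depend on $Y$.

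Let $\Omega^Y\subset\Omega$ be the image of $\bigoplus_mH^0(Y,\omega_Y\otimes L^m)$ under the trace of $Y\to\bar U$. It is a graded submodule stable under $C$. On the level of sheaves the image of the trace is nonzero and stable under $C$, so it equals $\omega_U$ over $U$. Hence $h^b\Omega\subset\Omega^Y$ for some $b\ge0$. Take $b$ minimal.

For $s\in\Omega_m$ write $h^cs=C(s')$. Then
$$h^{\lceil b/p\rceil+c}s=C(h^{p\lceil b/p\rceil}s')\in\Omega^Y.$$
So $b\le\lceil b/p\rceil+c$, which gives $b\le2c+1$.

Now let $a\ge2c+1$. By duality $\xi$ is a linear form on $\Omega_{m+a}$ which vanishes on $\Omega^Y_{m+a}$, hence on $h^a\Omega_m$. This is the assertion.

**1.3. Proof of Proposition 1.** We may assume $n\ge1$ and $i\le n$. We keep the notation of (1.2). Replacing $L$ and $h$ by powers, we may take $m_0=1$.

For an ideal $J$, let $\mathbf W_NJ$ be the sheaf of Witt vectors of length $N$ with all coordinates in $J$. There are exact sequences
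$$0\to\mathbf W_{N-1}J\xrightarrow{\ \mathsf V\ }\mathbf W_NJ\to J\to0.\tag{1.3.1}$$
Let $Y$ run over the normalizations of $\bar V$ in the finite subextensions of an algebraic closure of $k(V)$, and set
$$H^i_+(N,m)=\varinjlim_YH^i(Y,\mathbf W_N(I^m\mathcal O_Y)).$$

We use a theorem of Bhatt ([Bh], §7), which extends one of Hochster and Huneke [HH]: if $A$ is a big and semiample line bundle on a proper variety of dimension $n$ in characteristic $p$, then $H^i(A^{-1})$ is killed by a finite surjective cover for $i<n$. It gives $H^i_+(1,m)=0$ for $i<n$ and $m\ge1$. By (1.3.1),
$$\mathsf V:H^i_+(N-1,m)\to H^i_+(N,m)\ \hbox{ is injective for }i\le n,\ m\ge1.\tag{1.3.2}$$

We claim that, for $m\ge1$,
$${\rm Ker}\bigl(H^i(\bar U,\mathbf W_NI^{m+Na})\to H^i_+(N,m+Na)\bigr)\ \hbox{ maps to zero in }H^i(\bar U,\mathbf W_NI^m).\tag{1.3.3}$$
This is shown by induction on $N$, the case $N=1$ being Lemma (1.2). Let $x$ be in the kernel, and let $x'$ be its image in $H^i(\bar U,\mathbf W_NI^{m'})$, where $m'=m+(N-1)a$. By Lemma (1.2) the reduction of $x'$ in $H^i(\bar U,I^{m'})$ vanishes. So $x'=\mathsf Vy$ with $y\in H^i(\bar U,\mathbf W_{N-1}I^{m'})$. By (1.3.2) the class $y$ vanishes in $H^i_+(N-1,m')$. The inductive hypothesis applies to $y$, and (1.3.3) follows.

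Set $M=H^i(\bar U,\mathbf WI)$. By Berthelot, Bloch and Esnault ([BBE], Th. 1.1) there is a functorial isomorphism compatible with Frobenius
$$M_{\mathbf Q}\cong H^i_{{\rm rig},c}(U)^{<1},\tag{1.3.4}$$
and similarly for $V$ and $I\mathcal O_{\bar V}$. So we have to show that every $x\in M$ with $g^*x=0$ is torsion.

The operator $\mathsf F^r$ raises the coordinates to the power $p^r$. It therefore factors through $\mathbf W(I^{p^r})$, compatibly with $g^*$. Let $N=\lfloor(p^r-1)/a\rfloor$. By (1.3.3) with $m=1$, the image of $\mathsf F^rx$ in $H^i(\bar U,\mathbf W_NI)$ vanishes. The kernel of $M\to H^i(\bar U,\mathbf W_NI)$ is $\mathsf V^NM$. This proves (0.3), and gives
$$p^rx=\mathsf V^r\mathsf F^rx\in\mathsf V^NM.\tag{1.3.5}$$

The image $\bar M$ of $M$ in $M_{\mathbf Q}$ is a lattice. Let us recall the reason. The groups $H^i(\bar U,\mathbf W_NI)$ have finite length, and $M$ is their inverse limit. So $M$ is $p$-adically separated and $\mathsf V$-adically complete, and $M/\mathsf VM$ has finite length. Thus $M$ is finitely generated over the noetherian ring $\mathbf W(k)_\sigma[[\mathsf V]]$, and its torsion is killed by some $p^e$. Then $\bar M\cong p^eM$ is a $p$-adically separated submodule of a finite-dimensional vector space. It is therefore finitely generated over $\mathbf W(k)$.

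By (1.3.4) all the slopes of $\mathsf V=p\mathsf F^{-1}$ are positive, so $\mathsf V^b\bar M\subset p\bar M$ for some $b$. By (1.3.5) the image of $x$ lies in $p^{\lfloor N/b\rfloor-r}\bar M$ for all $r$. The exponent tends to infinity with $r$. Hence $x$ is torsion, and Proposition 1 is proved.

**1.4. Weights at most one.** From here to (1.7) the field $k$ is finite. The weights of $H^i_c(T)$ are nonnegative for any scheme $T$, and by Deligne's divisibility theorem [D1]
$$W_1H^i_c(T)=0\quad\hbox{for }i>\dim T.\tag{1.4.1}$$
We show that, under the hypotheses of Proposition 1,
$$\pi^*:W_1H^i_c(U)\to W_1H^i_c(V)\ \hbox{ is injective.}\tag{1.4.2}$$

Set $B=\bar U\setminus U$. Choose compatible proper hypercoverings of $\bar U$, $B$, $\bar V$ and $\bar V\setminus V$ by smooth projective schemes [dJ1]. They give a spectral sequence
$$E_1^{a,b}=H^b(\bar U_a)\oplus H^b(B_{a-1})\Longrightarrow H_c^{a+b}(U),$$
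with a morphism to the corresponding one for $V$. The same holds in rigid cohomology [Ts]. In both theories $E_1^{a,b}$ is pure of weight $b$ ([D2], [KM]), so the spectral sequences degenerate at $E_2$.

The row $b=0$ comes from a complex of $\mathbf Q$-vector spaces. The row $b=1$ is the realization of a complex of Picard varieties. So in both theories ${\rm Gr}^W_0\pi^*$ comes from one $\mathbf Q$-linear map, and ${\rm Gr}^W_1\pi^*$ from one homomorphism of abelian varieties up to isogeny. By Proposition 1 the $p$-adic realizations of their kernels have no slope $<1$. But the first has slope $0$, and the slopes of the second are symmetric under $\lambda\mapsto1-\lambda$. So both kernels vanish, and we get (1.4.2).

In the next proposition $\Lambda$ is either the constant sheaf $\mathbf Q_\ell$ or the constant object in the theory of arithmetic $\mathcal D$-modules of Abe and Caro. The proof uses the six operations, the perverse $t$-structure, weights, and the decomposition theorem. These are established in [BBD] and [AC] respectively. The $p$-adic case is needed only for Theorem 2. Over $\mathbf C$ the corresponding statement is the bound on the level of the direct factors with smaller support in [MS], Proposition 1.

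**1.5. Proposition.** *Let $\pi:Y\to X$ be a projective surjective morphism of varieties with $Y$ smooth. Let $P$ be a constituent of $\pi_*\Lambda$ with support $Z\ne X$. Then there are a smooth variety $E$, a projective morphism $\rho:E\to X$ and an integer $c\ge1$ such that $P$ is a constituent of $\rho_*\Lambda(-c)$.*

*Consequently, for every locally closed $T\subset X$, each Frobenius eigenvalue on $H_c^\bullet(T,P)$ occurs on $H_c^\bullet(\rho^{-1}(T),\Lambda)(-c)$.*

*Proof.* We first recall that, for a surjective morphism $\nu:B'\to B$ of projective schemes,
$${\rm Gr}^W_iH^i(B,\Lambda)\to{\rm Gr}^W_iH^i(B',\Lambda)\ \hbox{ is injective.}\tag{1.5.1}$$
Indeed, $\Lambda\to\nu_*\Lambda$ splits over a dense open subset $B^\circ$, by the trace of a multisection. The sequence
$$0\to{\rm Gr}^W_iH_c^i(B^\circ,\Lambda)\to{\rm Gr}^W_iH^i(B,\Lambda)\to{\rm Gr}^W_iH^i(B\setminus B^\circ,\Lambda)$$
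is exact, and so is the one for the inverse images in $B'$. Thus (1.5.1) follows by induction on $\dim B$.

Choose a smooth scheme $E$ which is projective and surjective over $\pi^{-1}(Z)$, with $\dim E<\dim Y$. Let $\rho:E\to X$ be the induced morphism. Write $P={\rm IC}_Z\mathcal L$, with $\mathcal L$ lisse on a small dense open subset $Z^\circ$ of $Z$.

Suppose $P$ occurs in perverse degree $j$, and set $i=j-\dim Z$. Then $\mathcal L$ is pure of weight $i$. By the decomposition theorem it is a subquotient of $R^i\pi_*\Lambda|_{Z^\circ}$. By (1.5.1) applied to the fibers, it is also a subquotient of $R^i\rho_*\Lambda|_{Z^\circ}$. Since $\rho(E)=Z$, it follows that $P$ is a constituent of $\rho_*\Lambda$. We may replace $E$ by one of its components.

By self-duality, $(\mathbf DP)(-\dim Y)$ is also a constituent of $\pi_*\Lambda$ with support $Z$. Applying the above to it and dualizing, we get the first assertion with $c=\dim Y-\dim E$. The second follows because $\rho_*\Lambda$ is geometrically the direct sum of shifts of its constituents.

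**1.6. Deep complexes.** All sheaves here are mixed constructible $\mathbf Q_\ell$-sheaves. Let $\mathcal F$ be a sheaf on a scheme $X$. Let $t:T\to X$ be a morphism, possibly constant, from a smooth connected curve such that $t^*\mathcal F$ is lisse. Let $v$ be a closed point of the smooth completion $\bar T$. A lift of the geometric Frobenius at $v$ acts on the generic stalk of $t^*\mathcal F$. By the local monodromy theorem the weights of its eigenvalues are independent of the lift, and do not change under finite covers of $T$. We call all the weights obtained in this way the *limit weights* of $\mathcal F$.

We say that a bounded complex $\mathcal C$ on $X$ is *deep* if it satisfies the following equivalent conditions.

(i) $W_1H_c^\bullet(T,t^*\mathcal C)=0$ for every $t:T\to X$ with $\dim T\le1$.

(ii) The same vanishing holds whenever $T$ is locally closed of dimension $\le1$ in a scheme étale over $X$.

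(iii) The limit weights of all the sheaves $\mathcal H^b\mathcal C$ are $\ge2$.

To see the equivalence, recall that a lisse sheaf $\mathcal F$ on a smooth affine curve $T$ has an exact sequence
$$H^0(T,\mathcal F)\to\bigoplus_{v\in\bar T\setminus T}\mathcal F^{I_v}\to H^1_c(T,\mathcal F)\to H^1(T,\mathcal F),\tag{1.6.1}$$
where $I_v$ is the inertia group. If the stalks of $\mathcal F$ have weights $\ge2$, then so do the two outer terms and $H^2_c(T,\mathcal F)$, see [D2]. After stratifying $T$, this gives (iii) $\Rightarrow$ (i). Clearly (i) implies (ii).

Assume (ii). Taking $T$ to be a point, we see that the stalks have weights $\ge2$. It remains to consider a locally closed curve $T_0\subset X$, which we may shrink. Take it smooth and affine with all the $\mathcal H^b\mathcal C|_{T_0}$ lisse. Choose a finite étale cover $T\to T_0$ on which their local monodromies are unipotent. After shrinking $T_0$ this cover is the restriction of an étale $X$-scheme, so (ii) applies to $T$.

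Let $\mathcal F=\mathcal H^b\mathcal C|_T$. Since $H^a_c$ of a lisse sheaf on $T$ vanishes for $a\ne1,2$, the group $H^1_c(T,\mathcal F)$ is a subquotient of $H_c^{b+1}(T,\mathcal C)$. By (1.6.1) the weights of $\mathcal F^{I_v}={\rm Ker}\,N_v$ are $\ge2$, where $N_v$ is the logarithm of the monodromy. Finally, ${\rm Ker}\,N_v^{r+1}/{\rm Ker}\,N_v^r$ embeds in $({\rm Ker}\,N_v)(-r)$. This proves (iii).

Deep complexes are stable under shifts, cones, direct summands, pull-backs, extension by zero and the usual truncations. Subquotients of deep sheaves are deep. The next proposition is modeled on the integrality theorems of Deligne [D1] and Zheng [Zh].

**1.7. Proposition.** *Let $\mathcal C$ be a deep complex on a scheme $X$.*

(a) *The weights of $H^\bullet(X,\mathcal C)$ and of $H_c^\bullet(X,\mathcal C)$ are $\ge2$.*

(b) *Deep complexes are stable under $f_!$ for any morphism $f$, and under $u_*$ and $u^!$ for any immersion $u$.*

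(c) *If ${\rm IC}_Z\mathcal L$ is a constituent of $\mathcal C$, then $\mathcal L$ has weight $\ge2$.*

*Proof.* We begin with a special case of (b). Let $Q$ be smooth and projective, $D=\bigcup_\alpha D_\alpha$ a divisor with strict normal crossings, and $w:Q\setminus D\to Q$ the inclusion. Let $\mathcal L$ be a deep lisse sheaf on $Q\setminus D$ having a lattice which is constant modulo $\ell^2$. Its local monodromy along $D$ is then tame and unipotent. We claim that
$$w_*\mathcal L\ \hbox{ is deep.}\tag{1.7.1}$$

Let $x\in Q$ be a closed point, and $J$ the set of components of $D$ through $x$. On the henselization at $x$, the sheaf $\mathcal L$ corresponds to a representation $\mathcal V$ of a group $\Pi$, which is an extension of ${\rm Gal}(\bar k/k(x))$ by $\mathbf Z_\ell(1)^J$. The subgroup $\mathbf Z_\ell(1)^J$ acts trivially on the semisimplification $\mathcal V^{ss}$. The weights of $\mathcal V^{ss}$ are limit weights of $\mathcal L$, as one sees on a curve through $x$ not contained in $D$. So they are $\ge2$.

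On the stratum indexed by $J'\subset J$, the sheaf $R^bw_*\mathcal L$ corresponds to the representation $H^b(\mathbf Z_\ell(1)^{J'},\mathcal V)$ of $\Pi/\mathbf Z_\ell(1)^{J'}$, by Abhyankar's lemma and purity. Its simple subquotients occur in $\mathcal V^{ss}(-b)$. Every limit weight of $R^bw_*\mathcal L$ is a weight of one of these representations for some $x$, because $Q$ is proper. This proves (1.7.1).

Next let $u:S\to X$ be an immersion of a smooth variety, and $\mathcal L$ a deep lisse sheaf on $S$. Trivialize a lattice modulo $\ell^2$, and apply de Jong's theorem [dJ1] to a compactification. We get a projective morphism $g:X'\to X$ with the following properties. The variety $X'$ is open in some $Q$ as above, $S':=g^{-1}(S)=Q\setminus D$ is an alteration of $S$, and (1.7.1) applies to the pull-back $\mathcal L'$ of $\mathcal L$. Let $u':S'\to X'$ be the inclusion. As $S$ and $S'$ are smooth, the trace shows that
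$$u_!\mathcal L\ \hbox{ is a summand of }g_*u'_!\mathcal L',\qquad u_*\mathcal L\ \hbox{ is a summand of }g_*u'_*\mathcal L'.\tag{1.7.2}$$

(a) We treat $H^\bullet$ by induction on the dimension of the support. It is enough to consider $\mathcal C=u_!\mathcal L$, and by (1.7.2) to consider $u'_!\mathcal L'$ on $X'$. The cone of $u'_!\mathcal L'\to u'_*\mathcal L'$ is deep by (1.7.1), and its support has smaller dimension. The weights of $H^\bullet(X',u'_*\mathcal L')=H^\bullet(S',\mathcal L')$ are $\ge2$ by [D2], 3.3.5. This proves the assertion for $H^\bullet$. For $H^\bullet_c$, extend $\mathcal C$ by zero to a compactification.

(b) The assertion for $f_!$ follows from (a), base change and condition (1.6)(i). Together with (1.7.1) and (1.7.2), it shows that $u_*\mathcal L$ is deep when the source of $u$ is smooth and $\mathcal L$ is lisse and deep.

For a general immersion $u$ we again use induction on the dimension of the support. It is enough to consider a sheaf $w_!\mathcal L$, where $w$ is an immersion of a smooth variety and $\mathcal L$ is lisse and deep. We know that $w_*\mathcal L$ and $u_*w_*\mathcal L$ are deep, and the inductive hypothesis applies to the cone of $w_!\mathcal L\to w_*\mathcal L$. So $u_*w_!\mathcal L$ is deep.

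For a closed immersion $i$ with open complement $j$, the assertion for $i^!$ now follows from the triangle $i^!\to i^*\to i^*j_*j^*\to$.

(c) We argue by induction on the number of constituents. Let $r$ be the lowest degree with ${}^p\mathcal H^r\mathcal C\ne0$, and let $P={\rm IC}_Z\mathcal L$ be a simple subobject of this perverse sheaf. Let $u:Z^\circ\to X$ be the inclusion of a small dense open subset of $Z$. As $u^!$ is left $t$-exact, $\mathcal L$ embeds in $\mathcal H^{r-\dim Z}u^!\mathcal C$. So $\mathcal L$ is deep by (b), and in particular it has weight $\ge2$.

The complex $P$ is obtained from $\mathcal L$ by direct images under immersions, truncations and a shift ([BBD], 2.1.11). It is therefore deep. The cone of $P[-r]\to\mathcal C$ is then deep and has one constituent less. This completes the proof.

**1.8. Weight complexes.** In (1.8) and (1.9) the field $k$ is algebraically closed. For a scheme $X$ let $h(X)$ be its cohomological motive with rational coefficients [CD], so that
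$$H^i_{\mathcal M}(X,\mathbf Q(j))={\rm Hom}(\mathbf 1,h(X)(j)[i]).$$

Over any perfect field, we call *Galois alteration* of a reduced scheme $X$ a projective surjective morphism $\pi:Y\to X$, with an action of a finite group $G$ on $Y$ over $X$, such that $Y$ is smooth, each component of $Y$ dominates a component of $X$, and $Y/G\to X$ is finite and radicial over a dense open subset $X\setminus Z$. These exist by de Jong [dJ2]. For such $\pi$ there is a distinguished triangle ([CD], 14.3)
$$h(X)\to h(Y)^G\oplus h(Z)\to h(\pi^{-1}(Z))^G\to.\tag{1.8.1}$$

Let $\mathcal D_n$ be the smallest class of motives which is closed under extensions and direct summands and contains
$$h(U)[-a]\quad\hbox{for }U\hbox{ smooth},\ a\ge0,\ \dim U+a\le n.\tag{1.8.2}$$
Using alterations and traces, it suffices to take $U=Q\setminus D$, with $Q$ smooth projective and $D$ a divisor with strict normal crossings. By (1.8.1) and induction, $h(X)\in\mathcal D_n$ if $\dim X\le n$. In particular $H^r_{\mathcal M}(X,\mathbf Q(j))=0$ if $r>n+j$ or $j<0$, since this holds for the motives (1.8.2).

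We use Bondarko's weight complex functor $M\mapsto M^\bullet$, an exact functor to the bounded homotopy category of Chow motives [Bo]. For each covariant cohomological functor $H$ it provides a spectral sequence
$$E_1^{a,b}=H^b(M^a)\Longrightarrow H^{a+b}(M).\tag{1.8.3}$$
The weight complex of $h(Q\setminus D)$ has the term $h(D^{(r)})(-r)$ in degree $-r\le0$, where $D^{(r)}$ is the disjoint union of the $r$-fold intersections. This term is a summand of $h(D^{(r)}\times\mathbf P^r)$. So objects of $\mathcal D_n$ have weight complexes consisting of effective Chow motives. For an additive functor $\Phi$ from effective Chow motives to an abelian category, we set
$$\Phi^a(M)=H^a(\Phi(M^\bullet)).$$

For the $\ell$-adic realization, (1.8.3) degenerates at $E_2$ and gives
$${\rm Gr}^W_bH^{a+b}(X)=(H^b)^a(h(X)).\tag{1.8.4}$$
By spreading out, this filtration agrees with the filtration by Frobenius weights on the cohomology of a general closed fiber of a model of $X$.

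For complex projective varieties the following criterion is contained in [BPS].

**1.9. Proposition.** *Let $X$ be a variety of dimension $n$.*

(a) *$H^i_{\mathcal M}(X,\mathbf Q(0))\otimes\mathbf Q_\ell\cong W_0H^i(X)$.*

(b) *If $W_1H^{i-1}(X)=0$, then $H^i_{\mathcal M}(X,\mathbf Q(1))$ is finite-dimensional.*

(c) *If $W_1H^n(X)=W_2H^{n+1}(X)=0$, then $H^{n+1}_{\mathcal M}(X,\mathbf Q(1))=0$.*

*Proof.* Set $M=h(X)$. For $Q$ smooth projective, let $A(Q)=\mathbf Q^{\pi_0(Q)}$, let $B(Q)$ be the Picard variety up to isogeny, and let ${\rm NS}(Q)$ be the Néron–Severi group tensored with $\mathbf Q$. These extend to additive functors on effective Chow motives. By (1.8.4), the $\ell$-adic realizations of $A^a(M)$ and $B^a(M)$ are $W_0H^a(X)$ and ${\rm Gr}^W_1H^{a+1}(X)$.

The only nonzero motivic cohomology group of $Q$ of weight $0$ is $A(Q)$, in degree $0$. So (a) follows from (1.8.3).

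In weight $1$ the only nonzero groups are $A(Q)\otimes k^\times$ in degree $1$ and ${\rm Pic}(Q)_{\mathbf Q}$ in degree $2$. The latter is an extension of ${\rm NS}(Q)$ by $B(Q)(k)_{\mathbf Q}$. Hence $H^i_{\mathcal M}(X,\mathbf Q(1))$ is an iterated extension of subquotients of
$$A^{i-1}(M)\otimes k^\times,\qquad B^{i-2}(M)(k)_{\mathbf Q},\qquad{\rm NS}^{i-2}(M).$$
The first two vanish if $W_1H^{i-1}(X)=0$. This gives (b), and reduces (c) to the injectivity of
$${\rm NS}^{n-1}(M)\otimes\mathbf Q_\ell\to{\rm Gr}^W_2H^{n+1}(X)(1).\tag{1.9.1}$$

Let $N(Q)$ be the quotient of $H^2(Q)(1)$ by the classes having degree zero on all curves. The map ${\rm NS}(Q)\otimes\mathbf Q_\ell\to N(Q)$ is injective, and it is bijective if $\dim Q\le2$. Let $R(Q)$ be its cokernel.

The functor $R^{n-2}$ vanishes on the motives (1.8.2). Indeed, if $a<n-2$, the weight complex is concentrated in degrees $<n-2$. If $a\ge n-2$, its terms are summands of motives of schemes of dimension $\le2$. So $R^{n-2}$ vanishes on $\mathcal D_n$, and ${\rm NS}^{n-1}(M)\otimes\mathbf Q_\ell\to N^{n-1}(M)$ is injective. This map factors through (1.9.1), and (c) follows.

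## 2. Proof of the main theorems

**2.1. Proposition.** *Let $X$ be an $F$-rational variety of dimension $n\ge2$ over a finite field. If ${\rm IC}_Z\mathcal L$ is a constituent of the constant sheaf $\mathbf Q_\ell$ on $X$ with $Z\ne X$, then $\mathcal L$ has weight $\ge2$. Moreover,*
$$W_0H^1(X)=0,\qquad W_1H^i(X)=0\ \ (i\ge2),\qquad W_2H^{n+1}(X)=0.\tag{2.1.1}$$

*Proof.* Let $\pi:Y\to X$ be a Galois alteration with group $G$, and set
$$\mathcal C={\rm Cone}\bigl(\mathbf Q_\ell\to(\pi_*\mathbf Q_\ell)^G\bigr).$$
Let $U\subset X$ be a nonempty affine open subset, and $V=\pi^{-1}(U)$. We show that
$$\pi^*:W_1H^i_c(U)\to W_1H^i_c(V)^G\ \hbox{ is bijective.}\tag{2.1.2}$$
It is injective by (1.4.2), applied to one component of $V$. For the surjectivity there are three cases.

**Case 1** ($i>n$). The target vanishes by (1.4.1).

**Case 2** ($i=n$). Let $U^\circ\subset U$ be a dense open subset over which $V/G\to U$ is finite and radicial, and let $V^\circ=\pi^{-1}(U^\circ)$. Then $H^n_c(U^\circ)=H^n_c(V^\circ)^G$. The map $W_1H^n_c(V^\circ)\to W_1H^n_c(V)$ is surjective by (1.4.1), since $\dim(V\setminus V^\circ)<n$. The surjectivity of $\pi^*$ follows.

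**Case 3** ($i<n$). Since $\pi$ is generically finite, the constituents of $\pi_*\mathbf Q_\ell[n]|_U$ with support $U$ lie in perverse degree $0$. By Artin's vanishing theorem they do not contribute to $H^i_c(V)$. By Proposition (1.5) the other constituents contribute only weights $\ge2$. So the target vanishes.

By (2.1.2) we have $W_1H_c^\bullet(T,\mathcal C)=0$ when $T$ is an affine open subset of $X$. This extends to all open subsets by the Mayer–Vietoris sequence, and then to all locally closed subsets. The same argument applies to every variety $X'$ étale over $X$, because $X'$ is $F$-rational and $Y\times_XX'\to X'$ is a Galois alteration. Thus $\mathcal C$ satisfies (1.6)(ii), and is deep.

A constituent of $\mathbf Q_\ell$ is a constituent of $\mathcal C$ or of $\pi_*\mathbf Q_\ell$. The first assertion therefore follows from Proposition (1.7)(c), and from Proposition (1.5) with $T$ a general closed point of $Z$.

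To deduce (2.1.1), recall that if $\mathcal L$ has weight $w$, then $H^r(X,{\rm IC}_Z\mathcal L)$ vanishes for $r<-\dim Z$ and has weights $\ge w+\dim Z+r$, see [BBD], 5.1.14. The complex $\mathbf Q_\ell[n]$ lies in perverse degrees $\le0$.

Its only constituent with support $X$ is ${\rm IC}_X\mathbf Q_\ell$, in perverse degree $0$. This contributes weights $\ge i$ to $H^i(X)$. Any other constituent has $w\ge2$, so it contributes only weights $\ge2$. If it lies in perverse degree $j\le0$, its contribution to $H^{n+1}(X)$ has $r=1-j\ge1$, hence weights $\ge3$. This proves (2.1.1).

**2.2. Proof of Theorem 1.** Rational motivic cohomology injects under algebraic extensions of $k$, and $X\otimes\bar k$ is a disjoint union of $F$-rational varieties. So we may assume that $k$ is algebraically closed.

By (1.1) the general closed fibers of a model of $X$ are $F$-rational, and Proposition (2.1) applies to them. Hence (2.1.1) holds for $X$. Assertions (a) and (b) now follow from Proposition (1.9), together with the vanishing of $H^i_{\mathcal M}(X,\mathbf Q(1))$ for $i>n+1$ in (1.8). By (0.2) they imply that $K_{-n}(X)$ and $K_{-n+1}(X)$ are torsion.

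**2.3. Proof of Theorem 2.** Write $S^i(T)=H^i_{{\rm rig},c}(T)^{<1}$, and let $n=\dim X$. By [BBE] we have $S^i(T)=0$ for $i>\dim T$. Let $\pi:Y\to X$ be any Galois alteration, with group $G$. We claim that
$$S^i(T)\xrightarrow{\ \sim\ }S^i(\pi^{-1}(T))^G\quad\hbox{for every locally closed }T\subset X.\tag{2.3.1}$$

As in (2.1), it is enough to treat an affine open subset $U$, with $V=\pi^{-1}(U)$. The injectivity follows from Proposition 1. The surjectivity for $i\ge n$ is proved as in Cases 1 and 2 of (2.1), with $S^i$ in place of $W_1H^i_c$.

For $i<n$ we repeat Case 3 with arithmetic $\mathcal D$-modules. These compute the rigid cohomology with compact supports of smooth varieties [Ab], and satisfy Artin's vanishing theorem ([AC], 1.3). So the constituents with support $U$ do not contribute to $H^i_{{\rm rig},c}(V)$. By Proposition (1.5), the eigenvalues contributed by the others occur in groups $H^\bullet_{{\rm rig},c}(E)(-c)$ with $E$ smooth and $c\ge1$. Rigid cohomology with compact supports has nonnegative slopes, so these eigenvalues have slope $\ge1$. Hence $S^i(V)=0$, and (2.3.1) is proved.

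A Galois alteration of $X'$ is also one of $X$. Applying (2.3.1) to both varieties gives the isomorphism of Theorem 2. For $T=\{x\}$ it says that $S^\bullet(f^{-1}(x))$ is one-dimensional, concentrated in degree $0$, with trivial Frobenius action. The congruence then follows from the trace formula in rigid cohomology [ES].

**2.4. Remarks.** (i) Two birational projective $F$-rational varieties over $\mathbf F_q$ have a common Galois alteration. By (2.3.1) their numbers of rational points are congruent modulo $q$.

(ii) The range in Theorem 1 cannot be enlarged in general. For $k$ algebraically closed and $p\ne2$, a factorial threefold with one ordinary double point is $F$-rational and has $K_{-1}\cong\mathbf Z$, see [KPS]. Over $\mathbf C$ it is conjectured in [BPS] that $K_{-n+2}(X)_{\mathbf Q}\cong{\rm Gr}^W_2H^n(X,\mathbf Q)$ for rational singularities and $n\ge3$. We do not prove an analogue of this. Theorem 1 shows only that $K_{-n+2}(X)_{\mathbf Q}$ is the direct sum of a finite-dimensional space and $H^{n+2}_{\mathcal M}(X,\mathbf Q(2))$.

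(iii) Theorem 2 concerns cohomology groups. We do not claim the vanishing of the higher direct images of $\mathbf W\mathcal O_{\mathbf Q}$ which is required in the definition of Witt-rational singularities in [CR].
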